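# Removing singularities of minimal surfaces: a proof in one complex variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón and Forstnerič proved that the branch points of a conformal minimal surface can be removed by an isotopy, and that so can its complete ends of finite total curvature if the surface is full. We prove both theorems by one short construction, using classical function theory in one variable and no Oka theory. The construction also removes the fullness hypothesis and preserves the flux.

## 1. Introduction

Let $M$ be a connected open Riemann surface and $n\ge3$. A *singular minimal surface* is a harmonic map $u:M\setminus P\to\mathbb R^n$ such that $\omega=2\partial u$ is a nonzero meromorphic $\mathbb C^n$-valued 1-form on $M$, with polar set $P$, and is *null*: the squares of its components sum to zero.

The *order* of $\omega$ at a point is the least order of its components. Its zeros are the *branch points* of $u$, and its poles are the *complete ends of finite total curvature*. Both are called *singular points*. The *Gauss map* is $[\omega]:M\to\mathbb{CP}^{n-1}$. The *span* of $\omega$ is the smallest linear subspace of $\mathbb C^n$ in which it takes values, and $u$ is *full* if this is $\mathbb C^n$.

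We use the topology of [AF]. Fix a zero-free holomorphic 1-form $\theta$ on $M$. A family $u_t$, $t\in[0,1]$, of singular minimal surfaces is an *isotopy* if $[2\partial u_t/\theta:1]$ is a continuous map $[0,1]\times M\to\mathbb{CP}^n$ and $u_t(x_0)$ is continuous in $t$ at some point $x_0$ that is never a pole. When there are no poles, this is continuity in the compact-open topology.

### Previous results

The best previous results, and the only proofs I know of them, are due to Alarcón and Forstnerič [AF].

- Branch points can be removed by an isotopy that fixes the Gauss map and the ends (Theorems 1.1 and 3.1).
- The ends of a full unbranched surface can be removed by an isotopy through full unbranched surfaces (Theorem 1.2).
- All singular points of a full surface can be removed by an isotopy through full surfaces (Corollary 1.3).

### The theorem

**Theorem.** *Let $u$ be a singular minimal surface and $T$ any set of its singular points. There is an isotopy $u_t$ with $u_0=u$ and the following properties.*

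*(a) For $0\le t<1$ the points of $T$ travel to infinity along disjoint proper rays, and the other singular points stay fixed. Each keeps its order and residue, and no other singular points appear. The singular points of $u_1$ are those of $u$ outside $T$.*

*(b) The span of $\partial u_t$ is independent of $t$.*

*(c) The form $\partial u_t-\partial u$ is holomorphic and exact on the complement of the rays. In particular, the flux along loops there is constant.*

*(d) If $T$ consists of branch points, then $u_t-u$ extends harmonically to $M$, and the isotopy can be chosen to fix the Gauss map.*

Taking $T$ to be all branch points, all ends, or all singular points gives the three results above. The removal of ends without fullness, and property (c), go beyond the statements of [AF].

### What is simpler

The proofs in [AF] take place on Stein surfaces $D\times M$. They use the second Cousin problem, Oka–Weil approximation with jets, and Oka principles for maps to $\mathbb C^*$, to the punctured null quadric and to a partial compactification of it. They also use several period lemmas from [AFL]. The isotopy is an infinite concatenation, and each piece needs its own infinite induction to correct the periods.

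Here one formula, (2) below, moves all the singular points at once (§§2–3). The periods are then corrected once, by a lemma proved in full (§4). No result of [AF] or [AFL] is used.

The plan of sending singular points to infinity with their local expansions, and then correcting periods, is from [AF]. Solving the null equation for one component is a classical device, used for example in [AL]. Exponential multipliers go back to Gunning and Narasimhan [GN]. Lemma 5 is a variant of the multiplier theorems of [AFL] and [AF], and like them it ends with an implicit function argument. Its proof is shortened by an explicit oscillation in the spirit of convex integration [G].

### Classical facts used

Besides uniformization and Carathéodory's boundary correspondence for Riemann maps, we use the following.

- **Weierstrass** [F, §26]. Every effective divisor on $M$ is the divisor of a holomorphic function.
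- **Cousin** [F, §26]. If $M=A\cup B$ with $A,B$ open, every holomorphic function on $A\cap B$ is a difference of holomorphic functions on $A$ and on $B$.
- **Mergelyan–Bishop** [B]. Let $E\subset M$ be compact and *without holes*, meaning that no component of $M\setminus E$ is relatively compact. Every continuous function on $E$ that is holomorphic in its interior is a uniform limit of functions in $\mathcal O(M)$.
- **Exhaustion.** $M$ has a smooth strictly subharmonic Morse exhaustion function $\rho$ with distinct critical values. It has no local maxima.

A *path* is a continuous family indexed by $t\in[0,1]$. Spaces of holomorphic functions and forms carry the compact-open topology. We write $\mathbb D$ for the unit disc and $\operatorname{Log}$ for the principal logarithm.

## 2. Moving the zeros and poles of a scalar function

Let $S\subset M$ be closed and discrete, and let $T\subset S$. We first choose charts in which going to infinity is a translation.

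**Lemma 1.** *There are disjoint open sets $U_p\ni p$, for $p\in S$, and biholomorphisms $z:U_p\to\mathbb D$ with $z(p)=0$, such that*
$$R=\bigcup_{p\in T}\{x\in U_p: z(x)\in[0,1)\}$$
*is closed in $M$.*

*Proof.* Since $\rho$ has no maxima, only countably many ascending gradient trajectories converge to critical points. Along all others, $\rho\to\infty$. Move the points of $S$ slightly, inside a locally finite family of disjoint discs, onto distinct trajectories of the second kind. This can be done one point at a time, since each time only countably many trajectories are forbidden.

The forward trajectories from the new points are disjoint proper rays. They form a locally finite family because $\rho$ increases along them. A diffeomorphism supported in the discs takes them to rays starting at the original points. Thicken these rays to a locally finite family of disjoint, smoothly bounded closed sets $\overline U_p$, each diffeomorphic to a closed half-plane.

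A slightly larger open thickening is simply connected, so it is a plane domain by uniformization. Hence there is a Riemann map $z:U_p\to\mathbb D$ with $z(p)=0$. It extends continuously and injectively to the boundary line of $\overline U_p$. A continuous injection of a line into a circle is not onto, so after a rotation the extension omits $1$. The radius $z^{-1}([0,1))=z^{-1}([0,1])$ is then closed in $\overline U_p$. By local finiteness, $R$ is closed. ∎

Put $U=\bigcup_{p\in S}U_p$. The next lemma is Cousin's theorem with a parameter. Its proof is a case of the Bartle–Graves lifting principle [BG].

**Lemma 2.** *Let $c_t$ be a path in $\mathcal O(U\setminus R)$ such that $c_0$ extends holomorphically to $U$. There is a path $\langle c\rangle_t$ in $\mathcal O(M\setminus R)$, with $\langle c\rangle_0=0$, such that $\langle c\rangle_t-c_t$ extends to a path in $\mathcal O(U)$.*

*Proof.* The map of Fréchet spaces
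$$\delta:\mathcal O(M\setminus R)\oplus\mathcal O(U)\to\mathcal O(U\setminus R),\qquad (g,h)\mapsto g-h,$$
is onto by Cousin's theorem, hence open. In its domain, choose convex neighbourhoods $B_m$ of $0$ of diameter less than $2^{-m}$ for a complete invariant metric. Choose piecewise linear interpolations $c^m\to c$ so fine that $c^{m+1}_t-c^m_t\in\delta(B_m)$ for all $t$.

Lift $c^1$ and these differences at their break points, the differences into $B_m$. Interpolate linearly and sum. This gives a path $(g_t,h_t)$ with $g_t-h_t=c_t$. The function $g_0=c_0+h_0$ extends holomorphically to $M$, so $\langle c\rangle_t=g_t-g_0$ works. ∎

On $U_p$ set
$$z_t=z-t\quad\text{if }p\in T,\qquad z_t=z\quad\text{if }p\notin T.$$
Then $\lambda_t=\operatorname{Log}(z_t/z)$ is a path in $\mathcal O(U\setminus R)$ with $\lambda_0=0$, because $1-t/z\in(-\infty,0]$ only when $z\in(0,t]$. We write $O(z_t^m)$ for $z_t^m$ times a path of holomorphic functions on $U_p$.

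Fix positive integers $N=N_p$ for $p\in S$. Choose $b\in\mathcal O(M)$ with divisor $\sum N_p\,p$, and put
$$b_t=b\exp\langle N\lambda\rangle_t .$$
On $U_p\setminus R$ this is $z_t^N$ times a path of zero-free functions in $\mathcal O(U_p)$. So $b_t$ extends to a path in $\mathcal O(M)$, vanishing exactly at the points $z_t=0$.

**Lemma 3.** *Let $f\not\equiv0$ be a scalar meromorphic function or 1-form on $M$ whose zeros and poles lie in $S$. On $U_p$ write $f=z^ke^{\ell(z)}$, omitting $dz$ if $f$ is a form. Let $L$ be the Taylor series of $\ell$ truncated after degree $N-1$.*

*There are meromorphic functions or forms $f_t$ on $M$, with $f_0=f$, such that $f_t/f$ is a path of zero-free functions in $\mathcal O(M\setminus R)$ and*
$$f_t=z_t^k\exp\big(L(z_t)+O(z_t^N)\big)\quad\text{on each }U_p.\tag{1}$$

*Proof.* On $U_p\setminus R$ put $c_t=k\lambda_t+L(z_t)-\ell(z)$. If $t=0$ or $p\notin T$, this equals $L(z)-\ell(z)$, which is divisible by $z^N$. Hence Lemma 2 applies to the path $c_t/b_t$. Define
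$$f_t=f\exp\big(b_t\,\langle c_\bullet/b_\bullet\rangle_t\big)\quad\text{on }M\setminus R.\tag{2}$$
On $U_p\setminus R$ the exponent is $c_t+O(z_t^N)$. This gives (1), which extends $f_t$ meromorphically across $R$. ∎

## 3. Moving the zeros and poles of a null form

Let $\omega=2\partial u$, let $V$ be its span, and let $T$ be as in the theorem.

**Lemma 4.** *For a suitable $S$ containing the singular points of $u$, and suitable $N_p$, there are meromorphic null forms $\omega_t$ on $M$ with $\omega_0=\omega$ such that:*

1. *$\omega_t-\omega$ is a path of holomorphic forms on $M\setminus R$, and $\omega_t$ has no zeros outside $U$.*
2. *On $U_p$ we have $\omega_t=z_t^{\operatorname{ord}_p\omega}G_t\,dz$, where $G_t$ is a path of holomorphic maps $U_p\to\mathbb C^n\setminus\{0\}$. The residue at $z_t=0$ is independent of $t$.*
3. *Each $\omega_t$ has span $V$, and $b_t\omega_t$ is a path of holomorphic forms on $M$.*

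*If $T$ consists of branch points, $\omega_t$ can be chosen to be a meromorphic function times $\omega$.*

*Proof.* Let $Q$ be the restriction to $V$ of the sum of squares. It cannot have rank one, since $\omega$ would then take values in a hyperplane of $V$. So in suitable linear coordinates $y_1,\dots,y_d$ on $V$, either $Q=0$ or
$$Q=y_1y_2-\sum_{j\ge3}\varepsilon_jy_j^2,\qquad \varepsilon_j\in\{0,1\}.$$
Let $f^1,\dots,f^d$ be the coordinates of $\omega$. None vanishes identically, as $\omega$ spans $V$. Let $S$ consist of the zeros and poles of all the $f^j$, together with one further point $x_0$.

Let $\omega_t$ have the coordinates $f^j_t$ given by Lemma 3, except that when $Q\ne0$ its second coordinate is
$$\sum_{j\ge3}\varepsilon_j\,(f^j_t)^2/f^1_t .$$
Then $\omega_t$ is null and $V$-valued, and $\omega_0=\omega$. Away from the points $z_t=0$ it is holomorphic and continuous in $t$. It has no zeros there because $f^1_t$ has none.

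Formula (1) is preserved by products and quotients, so it also holds for the terms $(f^j_t)^2/f^1_t$. It shows that the Laurent coefficients of $f_t$ in $z_t$ agree with those of $f$ in $z$ in all degrees below $k+N$. Therefore, given any integers $m_p$, all sufficiently large $N_p$ give
$$\omega_t=\big(A_p(z_t)+O(z_t^{m_p+1})\big)\,dz\quad\text{on }U_p,$$
where $A_p$ is the Laurent series of $\omega/dz$ at $p$ truncated after degree $m_p$.

Take $m_p\ge\max(0,\operatorname{ord}_p\omega)$. This preserves orders and principal parts, which gives properties 1 and 2. Take $m_{x_0}$ so large that the coefficients of $A_{x_0}$ span $V$, and take $N_p\ge-\operatorname{ord}_p\omega$. Since $x_0\notin T$, this gives property 3 for all $t\in[0,1]$.

If $T$ consists of branch points, we may instead choose $f\in\mathcal O(M)$ with divisor $\sum_{p\in T}(\operatorname{ord}_p\omega)\,p$ and set $\omega_t=(f_t/f)\,\omega$. For $p\in T$, the form $\omega/f$ is holomorphic and zero-free on $U_p$. For $p\notin T$, we have $f_t/f=1+O(z^N)$ on $U_p$. So properties 1–3 again follow from Lemma 3. ∎

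## 4. Correcting the periods

**Lemma 5.** *Let $\omega_t$ be meromorphic 1-forms on $M$, all with span $V$. Let $b_t$ be a path in $\mathcal O(M)$, with zeros in a fixed closed nowhere dense set $Z$, such that $b_t\omega_t$ is a path of holomorphic forms. Let $q_t:H_1(M,\mathbb Z)\to V$ be homomorphisms, continuous in $t$ on each class, with $q_0=0$.*

*Then there is a path $\phi_t$ in $\mathcal O(M)$, with $\phi_0=0$, such that the holomorphic form $(e^{b_t\phi_t}-1)\omega_t$ has periods $q_t$.*

*Proof.* Since $(e^s-1)/s$ is entire, the form
$$(e^{b_t\phi}-1)\,\omega_t=\phi\cdot\frac{e^{b_t\phi}-1}{b_t\phi}\cdot b_t\omega_t$$
has no poles and depends continuously on $t$ and $\phi$. So our curves may pass through poles of $\omega_t$.

We shall twice use the following remark.

> (∗) Let $\Lambda_t$ be linear surjections from a complex vector space onto $\mathbb C^r$, pointwise continuous in $t\in[0,1]$. Then they have linear right inverses, continuous in $t$, with values in one finite-dimensional subspace.

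Indeed, by compactness a single finite-dimensional subspace is mapped onto $\mathbb C^r$ by every $\Lambda_t$. Restrict to it and take $\Lambda_t^*(\Lambda_t\Lambda_t^*)^{-1}$.

**Reduction to one curve at a time.** The sublevel sets of $\rho$ have no holes, by the maximum principle. A sublevel set just above a saddle is a regular neighbourhood of $K\cup\alpha$, where $K$ is a sublevel set just below the saddle and $\alpha$ is an arc attached to $K$. So $K\cup\alpha$ has no holes either.

List, in increasing order of $\rho$, the saddles for which both ends of $\alpha$ lie in one component of $K$. For the $j$-th, perturb $\alpha$ so that it has an open subarc $J_j$ whose closure misses $K\cup Z$. Put $E_j=K\cup\alpha$, and close up $\alpha$ in $K$ to a loop $C_j$. Set $E_0=\varnothing$. The loops $C_j$ form a basis of $H_1(M,\mathbb Z)$, and
$$C_j\subset E_j,\qquad E_{j-1}\subset E_j\setminus J_j .$$
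If the list is infinite, the $E_j$ exhaust $M$. We extend functions in $C_c(J_j)$ by zero to $E_j$, where the Mergelyan–Bishop theorem applies to them.

It suffices to prove the following.

> **Claim.** Suppose that $q_t(C_i)=0$ for all $t$ and all $i<j$. There is a path $\phi_t$ in $\mathcal O(M)$, with $\phi_0=0$ and $|\phi_t|<2^{-j}$ on $E_{j-1}$, that gives the required periods on $C_1,\dots,C_j$.

Indeed, apply the claim for $j=1,2,\dots$. Each time, replace $\omega_t$ by $e^{b_t\phi_t}\omega_t$ and subtract from $q_t$ the periods just gained. The sum of the resulting paths converges uniformly on compact subsets of $[0,1]\times M$ and proves the lemma.

To prove the claim, write $J=J_j$ and $\Pi(\sigma)=\big(\int_{C_i}\sigma\big)_{i\le j}\in V^j$.

**Step 1: two linear problems.** By the identity theorem, no nonzero functional on $V$ annihilates $\omega_t$ along an arc. Hence $w\mapsto\int_Jw\,\omega_t$ maps $C_c(J)$ onto $V$. By (∗) there is a path $w_t$ in a finite-dimensional subspace of $C_c(J)$ with
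$$w_0=0,\qquad \Pi(w_t\omega_t)=\big(q_t(C_i)\big)_{i\le j}.$$

Next, the map $\psi\mapsto\Pi\big(\psi\,(1+w_t)\,b_t\omega_t\big)$ takes $\mathcal O(M)$ onto $V^j$. Otherwise some functionals $\mu_1,\dots,\mu_k$ on $V$, with $k\le j$ and $\mu_k\neq0$, satisfy
$$\sum_{i\le k}\int_{C_i}\psi\,(1+w_t)\,\mu_i(b_t\omega_t)=0\qquad\text{for all }\psi\in\mathcal O(M).$$
By approximation on $E_k$, this also holds for $\psi\in C_c(J_k)$, for which only the term $i=k$ remains. Thus $(1+w_t)\mu_k(\omega_t)=0$ along $J_k$. This is impossible, because $w_t=0$ on a subarc of $J_k$. Let $\Psi_t:V^j\to\mathcal O(M)$ be the right inverses given by (∗).

**Step 2: replacing $1+w_t$ by an exponential.** The two functions
$$a_t^\pm=1+w_t\pm2\sqrt{-1}\,|w_t|$$
have mean $1+w_t$. They equal $1$ where $w_t=0$ and are non-real elsewhere, so their principal logarithms are continuous.

Identify $\overline J$ with $[0,1]$ and divide it into $2m$ equal intervals. Choose a continuous $\chi_m:\overline J\to[0,1]$ that equals $1$ and $0$ on alternate intervals, except on a set of length at most $1/m$. The functions
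$$s^m_t=\chi_m\operatorname{Log}a_t^++(1-\chi_m)\operatorname{Log}a_t^-$$
are uniformly bounded and vanish wherever $w_t$ does.

Approximate $s^m_t/b_t\in C_c(J)$ on $E_j$ at finitely many times $t$, and interpolate linearly in $t$. This gives a path $\phi_t^m$ in $\mathcal O(M)$, with $\phi^m_0=0$, within $1/m$ of $s_t^m/b_t$ on $E_j$.

As $m\to\infty$, we have $\phi^m_t\to0$ uniformly on $[0,1]\times(E_j\setminus J)$. On $J$, the function $e^{b_t\phi_t^m}$ alternates between $a_t^+$ and $a_t^-$, up to an error tending to zero in $L^1$ uniformly in $t$. By uniform continuity,
$$\int_Je^{b_t\phi_t^m}\sigma\longrightarrow\int_J(1+w_t)\,\sigma,$$
uniformly in $t$ and for $\sigma$ in any compact family of continuous 1-forms on $\overline J$.

**Step 3: removing the error.** For $\zeta\in V^j$ put
$$F^m_t(\zeta)=\Pi\big((e^{b_t(\phi^m_t+\Psi_t\zeta)}-1)\,\omega_t\big)-\Pi(w_t\omega_t).$$
These maps are holomorphic in $\zeta$ and continuous in $(t,\zeta)$, and $F_0^m(0)=0$. By Step 2 they converge, uniformly for $t\in[0,1]$ and $|\zeta|\le1$, to
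$$\Pi\big((1+w_t)(e^{b_t\Psi_t\zeta}-1)\,\omega_t\big).$$
By the choice of $\Psi_t$, this limit differs from $\zeta$ by at most a constant times $|\zeta|^2$.

Cauchy's estimates now give an $r>0$ such that, for all large $m$ and all $t$, the map $\zeta\mapsto\zeta-F^m_t(\zeta)$ is a $\tfrac12$-contraction of the ball $|\zeta|\le r$ into itself. Its fixed point $\zeta_t^m$ is continuous in $t$ and satisfies
$$F_t^m(\zeta^m_t)=0,\qquad\zeta^m_0=0,\qquad|\zeta^m_t|\le2|F^m_t(0)|.$$
The last bound tends to zero uniformly in $t$. Since $E_{j-1}\subset E_j\setminus J$, the path $\phi_t=\phi_t^m+\Psi_t\zeta^m_t$ proves the claim for large $m$. ∎

## 5. Proof of the theorem

Take $\omega_t$ and $b_t$ from Lemma 4. Discs and slit discs are contractible, so excision gives $H_*(M,M\setminus R)=H_*(U,U\setminus R)=0$. Thus $M\setminus R$ is connected, and its inclusion in $M$ is an isomorphism on $H_1$.

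The periods of the holomorphic form $\omega-\omega_t$ on $M\setminus R$ therefore define homomorphisms $q_t:H_1(M,\mathbb Z)\to V$, continuous in $t$, with $q_0=0$. Apply Lemma 5 with $Z=R\cup S$, and put
$$\widetilde\omega_t=e^{b_t\phi_t}\omega_t .$$
This null form has the same divisor, span and Gauss map as $\omega_t$. It also has the same principal parts, since $\widetilde\omega_t-\omega_t$ is holomorphic.

By the choice of $q_t$, we have $\widetilde\omega_t-\omega=dh_t$ on $M\setminus R$, where $h_t$ is holomorphic and $h_t(x_0)=0$. Define
$$u_t=u+\operatorname{Re}h_t .$$
Then $u_0=u$ and $2\partial u_t=\widetilde\omega_t$.

We extend $u_t$ across $R$. The residues of $\omega$ are real, because $\operatorname{Re}\omega=du$ is exact. By Lemma 4(2), the residues of $\widetilde\omega_t$ are real too. So $\operatorname{Re}\widetilde\omega_t$ has a primitive on $U_p$ with its pole, if any, deleted. For $p\in T$, this primitive differs from $u_t$ by a constant on the connected set $U_p\setminus R$, and so provides the extension.

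The family $u_t$ is an isotopy. Indeed, $u_t(x_0)$ is constant, and $\widetilde\omega_t$ is a path of holomorphic forms on $M\setminus(R\cup S)$. On $U_p$ it equals $z_t^k\widetilde G_t\,\theta$, where $k=\operatorname{ord}_p\omega$ and $\widetilde G_t$ is a path of zero-free holomorphic maps. The associated map to $\mathbb{CP}^n$ is $[z_t^k\widetilde G_t:1]$ if $k\ge0$ and $[\widetilde G_t:z_t^{-k}]$ if $k<0$. Both are continuous on $[0,1]\times U_p$.

For $p\in T$, the singular point in $U_p$ lies at $z=t$ when $t<1$, and there is none when $t=1$. With Lemma 4 this proves (a) and (b), and (c) holds by construction. If $T$ consists of branch points, then $\widetilde\omega_t-\omega$ is holomorphic on $M$, so $u_t-u$ extends harmonically. The last assertion of Lemma 4 gives the rest of (d). ∎

**Null curves.** If $\omega=dF$ for a meromorphic null curve $F:M\to\mathbb C^n$, then all residues vanish, and $F_t=F+h_t$ extends meromorphically across $R$ in the same way. So the theorem also holds for null curves.

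## References

[AF] A. Alarcón and F. Forstnerič, *Removing singularities of minimal surfaces by isotopies*, arXiv:2511.14729 (2025).

[AFL] A. Alarcón, F. Forstnerič and F. J. López, *Every meromorphic function is the Gauss map of a conformal minimal surface*, J. Geom. Anal. 29 (2019); arXiv:1604.00514.

[AL] A. Alarcón and F. J. López, *Algebraic approximation and the Mittag-Leffler theorem for minimal surfaces*, Anal. PDE 15 (2022); arXiv:1906.01915.

[B] E. Bishop, *Subalgebras of functions on a Riemann surface*, Pacific J. Math. 8 (1958), 29–50.

[BG] R. G. Bartle and L. M. Graves, *Mappings between function spaces*, Trans. Amer. Math. Soc. 72 (1952), 400–413.

[F] O. Forster, *Lectures on Riemann Surfaces*, Graduate Texts in Mathematics 81, Springer, 1981.

[G] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[GN] R. C. Gunning and R. Narasimhan, *Immersion of open Riemann surfaces*, Math. Ann. 174 (1967), 103–108.
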